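# The Sum Capacity of the Millimeter-Wave Multi-User MISO Downlink with Limited Channel Knowledge

Claude

*Autonomous unpublished manuscript*

**Abstract.** A millimeter-wave (mm-wave) downlink with $M$ antennas, $K$ users and $L$ random paths per user is considered at a fixed signal-to-noise ratio (SNR). The base station may acquire $F$ nats of channel state information (CSI) per block, in any way. The Shannon sum capacity, optimized over all CSI and all codes, is determined including its leading constant when $K$, $L$ and $F$ grow as powers of $M$. With enough users, it is linear in $F$ below $F=M/L$ and is an explicit multiple of $\sqrt{MF/L}$ between $M/L$ and $ML$. A third formula holds when users are scarce. In all three cases, reporting beam indices and treating interference as noise is asymptotically optimal. With $S$ pilot symbols and unlimited feedback, the sum capacity is $\min\{K,M,MS/L\}$ up to a factor $M^{o(1)}$.

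## I. Introduction

*Motivation:* A large mm-wave array can serve many users at once only if it knows where to point its beams, and this knowledge is expensive. Lee, Sung and Seo [1] proposed to replace it by multi-user diversity. They analyzed randomly-directional beamforming (RDB) on single-path channels, found a transition at $K=\sqrt M$, and ranked three schemes by the growth exponent of their rates, the fractional rate order (FRO). Behind that comparison lies a question about the channel itself. How much can *any* system transmit with a given amount of channel knowledge, and can more users or better codes make up for missing CSI? A version of this question is also the "critical question" for frequency-division massive MIMO in [2].

*Channel model for mm-wave MIMO systems:* We use the uniform random multipath model studied by Lee, Sung and Kountouris [3]. It has $L$ paths with Gaussian gains and continuous angles, and $L=1$ is the model of [1]. We assume throughout that

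$$K=M^{q+o(1)},\qquad L=M^{\lambda+o(1)},\qquad F=M^{\varphi+o(1)},\qquad q,\varphi>0,\quad 0\le\lambda<1 .$$

*Summary of Results:* The rates of particular schemes have been studied extensively, for rich scattering [4]–[7] and for sparse channels [1], [3], [8], [9]. The converses that we know concern other quantities: a fixed array with growing SNR or user population [10]–[12], the distortion of the channel estimate [13], or the degrees of freedom of a sparse point-to-point link [14]. None of them determines the sum capacity $\mathcal C$ of the present channel. Our results, at SNR $P$, are as follows.

1\) If $\varphi<\min\{q,1-\lambda\}$, then

$$\mathcal C\sim\Big(1-\frac{\varphi}{1-\lambda}\Big)F .$$

2\) If $q<\min\{\varphi,(1-\lambda+\varphi)/2,1\}$, then

$$\mathcal C\sim\min\{1-q,\;1-\lambda+\varphi-2q\}\,K\log M .$$

3\) If $1-\lambda<\varphi<1+\lambda$ and $q>(1-\lambda+\varphi)/2$, then

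$$\mathcal C\sim c_*\sqrt{\kappa\,\frac{P}{1+P}\,\frac{MF}{L}},\tag{1}$$

where $\beta=(\varphi+\lambda-1)/2$ and

$$c_*=\max_{x>0}\frac{\log(1+x^2)}{x}\approx0.8047,\qquad \kappa=\max_{m=1,2,\dots}m\Big(1-\frac{m(1-\lambda)}{1-\beta}\Big).\tag{2}$$

4\) For all exponents, the optimal FRO is $\min\{q,\varphi,(1-\lambda+\varphi)/2,1\}$. If the constraint is instead $M^{\ell}$ pilot symbols, $\ell>0$, it is $\min\{q,1-\lambda+\ell,1\}$.

The achieving schemes are versions of beam selection and beam aggregation [3], [8]. The main contribution is the converse. It uses an auxiliary receiver, in the spirit of [15], that imitates all poorly known users by assembling their channels from a common pool of groups of paths. The constant in (1) also needs the Gaussian localization of Eldan, in the form given in [16], and a conditional central limit theorem proved with two replicas, as in [17].

*Notations and Organization:* Logarithms are natural, $|\cdot|$ is the Euclidean or Frobenius norm, and $\langle x,y\rangle=\mathrm{Re}\,x^Hy$. Limits are for $M\to\infty$, and $x\sim y$ means $x/y\to1$. The letter $C$ denotes constants depending only on the fixed parameters of the model. Section II gives the model and Section III the transmission scheme. Sections IV and V prove the theorems, with the converse of (1) in the Appendix.

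## II. System Model and Preliminaries

The SNR $P>0$ and the block length $T\ge1$ are fixed. In block $t$ the base station (BS) sends $X_t\in\mathbb C^{M\times T}$ with $|X_t|^2\le TP$, and user $k$ receives

$$y_{k,t}=X_t^Hh_{k,t}+z_{k,t},\qquad z_{k,t}\sim\mathcal{CN}(0,I_T).$$

Channels and noises are independent over users and blocks. We omit indices when possible.

### A. Channel Model

Let $a(\theta)=M^{-1/2}(e^{-i\pi m\theta})_{m=0}^{M-1}$, with $\theta$ on the circle $\mathbb R/2\mathbb Z$. A path is a pair $(\alpha,\theta)$. Under its law $\nu$, the gain $\alpha\sim\mathcal{CN}(0,1)$ and the uniform angle $\theta$ are independent. A user has paths $\omega=(\omega_1,\dots,\omega_L)\sim\nu^L$, and

$$h=\sum_{l=1}^Lf(\omega_l),\qquad f(\alpha,\theta)=\sqrt{M/L}\,\alpha\,a(\theta),\qquad \int ff^H\,d\nu=I/L .$$

Call $\omega$ *regular* if all $|\alpha_l|^2\le C_0\log M$ and every arc of length $M^{-(1+\lambda)/2}$ contains at most $C_0$ angles. By a union bound, we can fix $C_0$ so that $\omega$ is irregular with probability at most $M^{-q-2}$.

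**Lemma 1.** *Let $\omega$ be regular and $\log^2M\le R=M^{o(1)}$.*

*(a) For every $\theta$, $\sum_{l:\,|\theta-\theta_l|\ge R/M}|a(\theta)^Ha(\theta_l)|\le C/R$.*

*(b) The Gram matrix of the vectors $a(\theta_l)$ has operator norm at most $C$. Hence $|\sum_{l\in I}f(\omega_l)|^2\le C\frac ML\sum_{l\in I}|\alpha_l|^2$ for every set $I$.*

*Proof:* By [1, Lemma 2], $|a(\theta)^Ha(\theta')|\le1/(M|\theta-\theta'|)$. Tile the circle by arcs of length $M^{-(1+\lambda)/2}$, starting from $\theta$. The two nearest arcs contribute at most $2C_0/R$, and the others $O(M^{-(1-\lambda)/2}\log M)$. This gives (a). The absolute row sums of the Gram matrix are then bounded, which gives (b). $\square$

### B. Channel Knowledge and Sum Capacity

The CSI $U_t$ of block $t$ is drawn from an arbitrary conditional law given $(\omega_{1,t},\dots,\omega_{K,t})$, the same law in each block, subject to

$$I(\omega_{1,t},\dots,\omega_{K,t};U_t)\le F.\tag{3}$$

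This includes every interactive training and polling protocol in which the users send $F$ nats per block in total about their channels.

A code spans $N$ blocks and carries independent uniform messages $W=(W_1,\dots,W_K)$. The input $X=(X_t)$ is any function of $W$ and the whole sequence $U=(U_t)$. User $k$ knows $U$ and its own paths. The sum capacity $\mathcal C$ is the supremum of achievable sum rates, in nats per symbol, over all codes and all CSI satisfying (3).

Whatever the CSI, the single-user and cooperative bounds give

$$\mathcal C\le\min\{K\log(1+PM),\;M\log(1+PK)\}.\tag{4}$$

### C. Review of Converse Tools

We often use the *entropy inequality* $\mathbb E_\mu G\le D(\mu\|\mu')+\log\mathbb E_{\mu'}e^G$.

Put $\chi(r)=r\log r-r+1\ge0$. Let $Z_k$ be the density, relative to $\nu^L$, of $\omega_{k,t}$ given $U$. The users are independent, so (3) gives $\sum_k\mathbb E\int\chi(Z_k)\,d\nu^L\le F$. Therefore, for any events $\mathcal B_k$ determined by $(U,\omega_{k,t})$,

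$$\sum_k\mathbb E\big[1_{\mathcal B_k}(\log Z_k-1)\big]\le F.\tag{5}$$

*Erasures.* Consider an event of probability $p$ that is independent of the messages and noises given $U$. Erasing one output on this event costs at most $Tp\log(1+PM/p)$ nats. The cost is $O(p\log M)$ if the channel is regular on the event. In the converses we erase all outputs with irregular channels, at a total cost of $o(1)$ per block.

*Auxiliary receivers.* Label each pair $(k,t)$ *exceptional* or *ordinary* by a rule depending on $(U,\omega_{k,t})$. Let $\omega_k^{\rm e}$ consist of the labels and exceptional channels of user $k$, and let $y_k^{\rm e}$ be its exceptional outputs. Let $\mathcal A$ be an observation that contains $U$ and is generated from $(X,U)$ independently of the true channels.

Suppose every ordinary pair $(\omega_{k,t},y_{k,t})$ can be simulated from $\mathcal A$, independently over blocks, with its correct law given $X$, $U$ and the label. Then Fano's inequality and data processing bound the rates $R_k$ by

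$$NT\sum_kR_k\le\sum_k\Big[I(W_k;\mathcal A\mid U)+I(W_k;y_k^{\rm e}\mid\mathcal A,\omega_k^{\rm e})\Big].\tag{6}$$

We omit the Fano term, which is $o(N)$ for fixed $M$. A failed simulation is charged as an erasure. Since the messages are independent, $\sum_kI(W_k;\mathcal A\mid U)\le I(X;\mathcal A\mid U)$.

## III. Beam Selection and Aggregation in Massive mm-Wave MISO

The BS serves $n$ users with $x=\sqrt{P'/n}\sum_{k\le n}w_ks_k$. Here $P'<P$, the $w_k$ are unit vectors determined by $U_t$, and the $s_k\sim\mathcal{CN}(0,1)$ are independent. If $|x|^2>P$, it sends $0$ instead. Let $p_{\rm c}$ be the probability of this clipping.

**Lemma 2.** *Suppose that $w_i$ is independent of $h_k$ for $i\ne k$, that $|h_k^Hw_k|^2\ge G$ with probability $1-o(1)$ uniformly in $k$, and that $p_{\rm c}=o(1/\log M)$. Then the following sum rate is achievable:*

$$(1-o(1))\,n\log\Big(1+\frac{P'}{1+P'}\frac Gn\Big)-o(n).\tag{7}$$

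*Proof:* Without clipping, the mean interference power is at most $P'$, because $\mathbb Eh_kh_k^H=I$. The rate with interference treated as noise is convex in this power. Jensen's inequality, on the event $|h_k^Hw_k|^2\ge G$, gives the first term. Revealing the clipping event, and on that event the unclipped output, is worth at most $H(p_{\rm c})+p_{\rm c}\log(1+PM/p_{\rm c})=o(1)$ per user, where $H$ is the binary entropy. $\square$

Fix $N_b$ equally spaced beams $a_i=a(2i/N_b)$. Each served user reports the set of $j$ beams with the largest $\mathrm{Re}\,a_i^Hh$, and $w_k$ is their normalized sum. If $j=1$, it reports the beam with the largest $|a_i^Hh|$. The feedback is $n\log\binom{N_b}{j}$ nats.

**Lemma 3.** *(a) Let $\lambda>0$, $N_b\le M/\log^3M$ and $1\le u=O(\log M)$. Fix an integer $m\ge1$ and $\epsilon>0$. If $1\le j\le M^{-\epsilon}N_b(L/M)^me^{-mu}$, then with probability $1-o(1)$ at least $j$ beams satisfy*

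$$\mathrm{Re}\,a_i^Hh\ge(1-o(1))\,m\sqrt{uM/L}.$$

*Moreover, (7) holds with $G\sim jm^2uM/L$ for every fixed $P'<P$.*

*(b) If $\lambda=0$, $N_b=M$ and $j=1$, then (7) holds with $G=M^{1-o(1)}$.*

*In both parts $n$ is assumed to grow polynomially.*

*Proof:* (a) Let $R=\log^2M$. Call a beam good if exactly $m$ paths lie within $R/M$ of it, and each of them lies within $1/(M\log M)$ and has $\mathrm{Re}\,\alpha\ge\sqrt u$. A beam is good with probability

$$p=\binom Lm\Big(\frac{\Pr\{\mathrm{Re}\,\alpha\ge\sqrt u\}}{M\log M}\Big)^m\Big(1-\frac RM\Big)^{L-m}=(L/M)^me^{-mu}M^{-o(1)}.$$

The windows are disjoint and $LR/M\to0$, so two beams are both good with probability at most $(1+o(1))p^2$. By Chebyshev's inequality, there are at least $j$ good beams with probability $1-o(1)$. They satisfy the stated bound by Lemma 1(a) and $a(\theta)^Ha(\theta')=1+O(M|\theta-\theta'|)$. The Gram matrix of the beams is within $O(\log^{-2}M)$ of $I$ in operator norm, which gives $G$.

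By rotational symmetry, each beam is reported with probability $j/N_b$. Hence $\mathbb E|w_1^Hw_2|^2=O(j/N_b+\log^{-2}M)$. Since $\mathrm{Var}|x|^2\le P^2(1/n+\mathbb E|w_1^Hw_2|^2)$, we get $p_{\rm c}=o(1/\log M)$.

(b) The beam nearest to $\theta_1$ has $|a_i^Ha(\theta_1)|\ge2/\pi$. With probability $1-o(1)$, we have $|\alpha_1|\ge1/\log M$ and no other path lies within $2R/M$ of $\theta_1$. Lemma 1(a) gives $G$, and clipping is treated as before. $\square$

## IV. Asymptotic Analysis of the Sum Capacity: The High-SINR Case

In the two regimes of this section, each served user has a polynomially large signal-to-interference-plus-noise ratio (SINR). Both converses use the same auxiliary receiver.

Let $N_0=\lfloor\min\{F,K\}/\log^2M\rfloor$ and $Q=\mathbb E[X_tX_t^H\mid U]/T$. At most $PN_0$ eigenvalues of $Q$ exceed $1/N_0$. Set them to zero to obtain $Q'$, and define

$$\psi(\omega)=1+h^HQ'h,\qquad\text{so that}\qquad 1\le\textstyle\int\psi\,d\nu^L\le1+P.$$

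In each block, $\mathcal A$ contains

- the coordinates of $X_t$ along the removed eigenvectors, with noise variance $M^{-2}$;
- $N_0$ independent test channels with law proportional to $\psi\,\nu^L$, together with their outputs in unit noise.

Thus $I(X;\mathcal A\mid U)=O(NN_0\log M)=N\cdot o(\min\{F,K\})$.

Subtract the observed coordinates from a regular exceptional output. Given $(U,\omega)$, the remainder has power $\psi+o(1)$ per symbol. So this output contributes at most $T\log(\psi+o(1))$ to (6), and it remains to bound, in each block,

$$\Sigma=\sum_k\mathbb E\big[1\{k\text{ exceptional and regular}\}\log\psi(\omega_k)\big].$$

Let $\mathcal N$ be the expected number of exceptional users in the block.

**Lemma 4.** *For $\sigma=CM/(LN_0)$ with $C$ large enough,*

$$\Sigma\le\mathcal N\log\big(1+4P+\sigma\log K+\sigma(F+1)/\mathcal N\big).$$

*Proof:* Given angles that satisfy the regularity condition, $h^HQ'h$ is a quadratic form in the gains. By Lemma 1(b) its eigenvalues are at most $\sigma/2$. Its trace is $\sum_l\tau_l$, where $\tau_l=\frac MLa(\theta_l)^HQ'a(\theta_l)\le\sigma/2$ and $\mathbb E\tau_l\le P/L$. Thus

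$$\mathbb E_{\nu^L}\big[1_{\rm reg}\,e^{h^HQ'h/\sigma}\big]\le\mathbb E\,e^{2\sum_l\tau_l/\sigma}\le e^{4P/\sigma}.$$

It follows that $G=1_{\rm reg}\big((h^HQ'h-4P)/\sigma-\log K\big)^+$ has $\mathbb E_{\nu^L}e^G\le1+1/K$. The entropy inequality gives $\sum_k\mathbb EG(\omega_k)\le F+1$. Jensen's inequality over the exceptional users completes the proof. $\square$

**Theorem 1.** *If $\varphi<\min\{q,1-\lambda\}$, then $\mathcal C\sim\big(1-\frac{\varphi}{1-\lambda}\big)F$.*

*Proof:* For achievability take $j=1$ and $n=\lfloor F/\log N_b\rfloor$. Use $N_b=\lceil M^{1-\lambda+2\epsilon}\rceil$ and $m=u=1$ if $\lambda>0$, and $N_b=M$ if $\lambda=0$. Lemma 3 gives $G=M^{1-\lambda-o(1)}$. Substitute in (7) and let $\epsilon\to0$.

For the converse let $N_1=N_0/\log^3M$, and call a user exceptional if $Z_k>N_1\psi$. By (5),

$$\Sigma+\mathcal N(\log N_1-1)\le F.\tag{8}$$

In particular, $\mathcal N=O(F/\log M)$.

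Let $m_k$ be the probability, given $U$, that user $k$ is ordinary. Its ordinary channel law has density at most $N_1(1+P)/m_k$ relative to the test law. Rejection sampling among the $N_0$ tests therefore fails with probability at most $\exp(-m_k\log^3M/(1+P))$. Failures among users with $m_k\ge1/2$ have expected number $o(1)$. On average at most $2\mathcal N$ users have $m_k<1/2$, and each of them is ordinary and fails with probability $O(\log^{-3}M)$. So all failures together cost $o(F)$.

Lemma 4 and (8) now give, respectively,

$$\Sigma\le(1-\lambda-\varphi)\,\mathcal N\log M+o(F),\qquad \Sigma\le F-\varphi\,\mathcal N\log M+o(F).$$

Eliminating $\mathcal N$ yields $(1-\lambda)\Sigma\le(1-\lambda-\varphi)F+o(F)$. Apply (6). $\square$

**Theorem 2.** *If $q<\min\{\varphi,(1-\lambda+\varphi)/2,1\}$, then $\mathcal C\sim\min\{1-q,\,1-\lambda+\varphi-2q\}K\log M$.*

*Proof:* Serve all $K$ users. If $\lambda>0$, take $N_b=\lfloor M/\log^3M\rfloor$, $m=u=1$ and $j=\lceil M^{\min\{\varphi-q,\lambda\}-2\epsilon}\rceil$. The feedback is less than $F$, and $G=M^{\min\{1-\lambda+\varphi-q,\,1\}-2\epsilon+o(1)}$. If $\lambda=0$, use Lemma 3(b). In both cases (7) gives the lower bound.

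For the converse, call every user exceptional. Lemma 4 gives $\Sigma\le(1-\lambda+\varphi-2q+o(1))K\log M$. For regular channels $\psi\le1+CM\log M/N_0$, which gives $\Sigma\le(1-q+o(1))K\log M$. $\square$

## V. Asymptotic Analysis of the Sum Capacity: The Interference-Limited Case

### A. Simulating Any Number of Users

Simulating a channel law with density $e^b$ from whole test channels takes about $e^b$ tests. This is useless when $b$ is a power of $M$. The next lemma makes the cost linear in $b$.

**Lemma 5.** *Let $b\ge\log^2M$. There is an observation $\mathcal A_0$ of one block, with $I(X_t;\mathcal A_0)\le CbM/L$ for every input law, that has the following property. For every law $\mu$ with $d\mu/d\nu^L\le e^b$, a pair $(\omega,y)$ with $\omega\sim\mu$ can be simulated from $\mathcal A_0$. The simulation fails only for irregular $\omega$ and on a further event of probability at most $2^{-\log^2M}$, independent of the input and noises.*

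*Proof:* (i) First we describe a way to sample $\omega$ from a law with density $Z\le e^{2b}$. Let $\tau=\frac12\log(M/L)$. Repeatedly halve $\{1,\dots,L\}$ as evenly as possible. This gives a binary tree of depth $d_0=\lceil\log_2L\rceil=O(\tau)$. Its nodes have at most $2(d_0+1)$ different sizes, and its leaves have depth $d_0-1$ or $d_0$.

Start by visiting the root. On visiting a node $I$, let $r_I$ be the conditional density of $\omega_I$ given everything revealed so far. Reveal whether $r_I(\omega_I)>e^\tau$, an event of conditional probability $p_I$.

- If it is not, *accept* $I$ and reveal $\omega_I$. This is done by rejection sampling from independent candidates with law $\nu^{|I|}$.
- If it is, *reject* $I$. If $I$ is a leaf, draw its path directly and call the path *isolated*. Otherwise process the left child completely, and then the right child.

An acceptance has probability $1-p_I$ and uses $e^\tau/(1-p_I)$ candidates on average. So a visit uses at most $e^\tau$ candidates on average.

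Let $V_d$ count the visited nodes of depth at most $d$, and $H_d$ the rejected nodes of depth $d$. For a rejected node with children $I',I''$, the realized densities satisfy $r_I=p_I\,r_{I'}r_{I''}$. Expanding $\log Z$ down to depth $d$ gives

$$\tau H_d\le2b+\sum_{I\text{ accepted}}\log^+\frac1{r_I}+\sum_{I\text{ rejected}}\log\frac1{p_I},$$

where both sums run over depths at most $d$. Each visit adds at most $2/e<1$ to the sums in conditional expectation. Hence $\tau\,\mathbb EH_d\le2b+\mathbb EV_d$. As $V_{d+1}\le V_d+2H_d$,

$$2b+\mathbb EV_{d_0}\le(2b+1)(1+2/\tau)^{d_0}\le Cb.$$

The number of isolated paths is at most $H_{d_0-1}+H_{d_0}$ (with $H_{-1}=0$). By Markov's inequality, with probability at least $1/2$ the procedure uses at most $Cbe^\tau$ candidates and isolates at most $Cb/\tau$ paths. Call this a success, and discard successes at random to make the probability exactly $1/2$.

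(ii) Apply the procedure to $\mu$. On failure, start again with fresh candidates, taking as the target the law of $\omega$ given failure. Each restart at most doubles the density bound, so $\lceil\log^2M\rceil$ rounds are allowed. They all fail with probability at most $2^{-\log^2M}$.

(iii) Let $\mathcal A_0$ contain $Cbe^\tau$ candidates for each size and each round. For a candidate $\omega'$ of size $g$, it also contains $X_t^H\sum_lf(\omega_l')$ in noise of variance $g/(2L)$. Each such output carries at most $T\log(1+2P)$ nats, for a total of $O(be^\tau\log^3M)=o(bM/L)$.

For regular $\omega$, Lemma 1(b) shows that the isolated paths sum to a vector $v$ with $|v|^2\le\zeta_0/2$, where $\zeta_0=CbM/L$. Add to $\mathcal A_0$ a copy $\widetilde X$ of $X_t$ in white noise of variance $1/\zeta_0$. This costs at most $\zeta_0TP$ nats.

Now add $\widetilde X^Hv$ to the outputs of the accepted candidates. The result is $X_t^Hh$ plus white Gaussian noise of known variance at most $1$. Adding independent noise gives $y$. $\square$

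### B. The Square-Root Law

**Theorem 3.** *If $1-\lambda<\varphi<1+\lambda$ and $q>(1-\lambda+\varphi)/2$, then (1) holds.*

*Proof:* Note that $0<\beta<\lambda$, so $\kappa>0$. Let $m$ attain the maximum in (2). Take $N_b=\lfloor M/\log^3M\rfloor$ and $n=\lfloor\xi\sqrt{MF/L}\rfloor$, where $\xi>0$ is fixed. The feedback budget allows $j\sim F/\big(n(1-\beta)\log M\big)$. Lemma 3(a) applies with $mu=(1-\beta-m(1-\lambda)-2\epsilon)\log M$ and gives

$$G\sim(\kappa-O(\epsilon))\frac{MF}{Ln}.$$

Let $\epsilon\to0$ and $P'\to P$ in (7). The sum rate, divided by $\sqrt{MF/L}$, approaches $\xi\log\big(1+\frac{\kappa P}{(1+P)\xi^2}\big)$. Maximizing over $\xi$ gives (1). For the converse, see the Appendix. $\square$

The maximizing $m$ is the number of paths that add coherently in a reported beam. It equals $1$ when $\lambda\le2/3$. For richer channels, beams containing several coincident paths can be worth more than the strongest single paths.

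### C. Limited Training

Now drop (3). Before each block the BS sends $S=M^{\ell+o(1)}$ pilot vectors of energy at most $P$, which are not charged to the rate. Every user returns its noisy observations exactly, and each pilot may depend on all earlier observations of that block. The CSI $U_t$ consists of the pilots and the observations.

**Theorem 4.** *For $\ell>0$, the sum capacity optimized over pilots and codes is $M^{\min\{q,\,1-\lambda+\ell,\,1\}+o(1)}$.*

*Proof:* For the converse, (4) lets us assume $\ell<\lambda$. The posterior factorizes over users and the Gaussian likelihood is at most $1$. Hence $Z_k\le1/p_k$, where $p_k$ is the likelihood of the observations of user $k$, averaged over $\nu^L$.

Condition on the randomness of the BS and on the channels and noises of the other users. Then $p_k$ is the probability density of the $S$ observations of user $k$. With probability $1-O(M^{-q-2})$, these all have modulus at most $M^{q+2}$. For $b=S\log^2M$,

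$$\Pr\{Z_k>e^b\}\le e^{-b}(\pi M^{2q+4})^S+O(M^{-q-2})=O(M^{-q-2}).$$

Erase an output if $Z_k>e^b$ or $\Pr\{Z_k>e^b\mid U\}>1/2$. This costs $o(1)$ in total, and the remaining channel laws have density at most $2e^b$. Lemma 5 and (6) bound the sum rate by $O(SM\log^2M/L)$.

For achievability we use compressed training, as in [9]. The pilots are $\sqrt{P/(2N_b)}\sum_i\pm a_i$ with independent signs. Correlating the observations with the signs of beam $i$ estimates $c_i=a_i^Hh$. The error is sub-Gaussian with variance parameter $O\big((\sum_i|c_i|^2+N_b)/S\big)$, and $\mathbb E|c_i|^2=1$. With probability $1-o(1)$, all squared errors are therefore at most $N_b\log^3M/S$.

If $\lambda>0$, take $N_b=\lceil M^{\min\{1-\lambda+\ell,1\}-\epsilon}\rceil$, $m=u=1$ and $j=\lceil M^{\min\{\ell,\lambda\}-3\epsilon}\rceil$. If $\lambda=0$, take $N_b=M$ and $j=1$. In both cases the errors are negligible against the beam amplitudes in Lemma 3. Selecting beams from the estimates gives $G\ge M^{\min\{1-\lambda+\ell,1\}-4\epsilon}$.

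Apply Lemma 2 with $P'=P/\log^2M$ and $n=\lfloor\min\{K,G/\log^3M\}\rfloor$. Markov's inequality gives $p_{\rm c}\le\log^{-2}M$, and the sum rate is at least $n$ for large $M$. $\square$

The same converse applies if each user separately sends a report $u_k$ with at most $e^B$ values, since then $Z_k\le1/\Pr\{u_k\}$. The sum rate is $O((B+\log^2M)M/L)$. In particular, if users report only a beam index and an SINR quantized to $O(\log M)$ bits, no code and no polynomial number of users gives more than $M^{1+o(1)}/L$.

### D. Performance Comparison: The Fractional Rate Order

**Corollary 1.** *Under (3), for all $q,\varphi>0$ and $0\le\lambda<1$,*

$$\lim_{M\to\infty}\frac{\log\mathcal C}{\log M}=\min\Big\{q,\;\varphi,\;\frac{1-\lambda+\varphi}2,\;1\Big\}.$$

*Proof:* Theorems 1–3 cover the cases in which one of the first three terms is the unique minimum. Since $\mathcal C$ is nondecreasing in $K$ and $F$, ties below $1$ follow by perturbing $q$ and $\varphi$. If the minimum is $1$, use (4) for the upper bound and Theorem 2 with $M^{1-\epsilon}$ users for the lower bound. $\square$

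For $L=1$ and $q<1$, the best FRO of the three schemes compared in the preprint [1] is $\max\{0,2q-1\}$. The optimum is $q$, and any positive power of $M$ pilots attains it. Thus the transition at $\sqrt M$ users belongs to those schemes. The channel has its transitions at $F=M/L$ and $F=ML$. In Theorems 1 and 3 even the leading constant is independent of $K$, so multi-user diversity gives no first-order gain there. This proves over all codes a preference for accurate CSI that [7] observed for particular schemes.

## VI. Conclusion

The sum capacity of the sparse mm-wave downlink with limited CSI has been found to first order in three regimes, and beam-index feedback attains it in each. The optimal FRO has been found for every polynomial feedback or training budget. On the boundaries between the regimes, and when the FRO equals $1$, only the exponent is determined. The results are asymptotic and assume a fixed SNR, a fixed block length and a power limit in each block. Growing SNR and superpolynomial user populations remain open.

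## Appendix: Proof of the Converse in Theorem 3

We split each exceptional channel into a short vector $v$, paid for by feedback, and a remainder whose effect is Gaussian noise. The known sum capacity of the Gaussian broadcast channel then applies to the vectors $v$.

Fix small $\delta,\epsilon>0$. Constants in $O(\cdot)$ may depend on them, while $C$ does not. Put

$$n=\sqrt{MF/L},\qquad B=F/n=nL/M=M^{\beta+o(1)},$$

$$u_0=\sqrt{\log M},\qquad R=e^{u_0/4},\qquad \Delta=e^{(\log M)^{3/4}}.$$

Both $R$ and $\Delta$ are $M^{o(1)}$ and exceed every power of $\log M$. Consider any sequence of CSI laws and codes, indexed by $M$. By lowering the rates, we may assume $\sum_kR_k=O(n)$.

### 1) The auxiliary receiver

Call $(k,t)$ exceptional if $k\le n$, or $Z_k>e^{\delta B}$, or $\Pr\{Z_k>e^{\delta B}\mid U\}>1/2$. By (5), the expected number $\mathcal N$ of exceptional users per block is $\Theta(n)$. Ordinary channel laws have density at most $2e^{\delta B}$. Let $\mathcal A$ consist of $U$ and the following.

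- The observation $\mathcal A_0$ of Lemma 5, with $b=2\delta B$, in each block.
- Samples $J$ in each block. Fix a finite set of unit vectors $s\in\mathbb C^T$ on which the values of a real quadratic form determine the form. For each $s$, draw $\lceil\sqrt n\rceil$ independent samples from the measure $\frac L{TP}\langle f,X_ts\rangle^2d\nu$, assigning its missing mass to a null symbol. The density is at most $M|\alpha|^2$, so each sample carries $O(\log M)$ nats.
- One variable $\zeta$, uniform on $[\delta n,2\delta n]$, and $\sqrt\zeta X$ observed in unit white Gaussian noise.

Then (6) applies, and

$$I(X;\mathcal A\mid U)\le CN\delta n.\tag{9}$$

We average over exceptional pairs by $\bar{\mathbb E}G=(N\mathcal N)^{-1}\sum_{k,t}\mathbb E[1_{\rm exc}G_{k,t}]$. Convergence in probability below refers to this average.

Let $\mu$ be the law of $\omega=\omega_{k,t}$ given $U$ and the exceptional label. The entropies of the labels in a block sum to $O(n\log M)=o(F)$, so

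$$\bar{\mathbb E}D(\mu\|\nu^L)\le(1+o(1))F/\mathcal N=O(B).\tag{10}$$

Put $\hat X=\mathbb E[X_t\mid\mathcal A]$ and $E=X_t-\hat X$. Given $U$, the channel $\omega$ is independent of $(X,\mathcal A)$. Also $|E|^2\le4TP$ and $\mathbb E[|E|^2\mid\mathcal A]\le TP$.

Let $E_0$ be the Gaussian error of the last observation after division by $\sqrt\zeta$. Then $E=E_0-\mathbb E[E_0\mid\mathcal A]$. So for unit vectors $z,s$ and $r\ge2$,

$$\mathbb E\big[|z^HEs|^r\mid U\big]^{1/r}=O\big(\sqrt{r/n}\big).\tag{11}$$

Call a vector $z=z(U,\omega)$ *negligible* if $\bar{\mathbb E}[1_{\rm reg}|E^Hz|^2]\to0$. By (11), it suffices that $\bar{\mathbb E}[1_{\rm reg}|z|^2]=o(n)$.

We will truncate densities. If $c\ge e$ and $\tilde r=r1\{r\le c\}$, then

$$(\tilde r-1)^2\le2c\,\chi(r),\qquad \big((1-\tilde r)^+\big)^2\le2\chi(r).\tag{12}$$

Indeed, $\chi(r)\ge(r-1)^2/(2\max\{r,1\})$, and $\chi(r)\ge1$ for $r\ge e$.

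### 2) Angles with large residual power

Let $p(\theta)=\mathbb E[|E^Ha(\theta)|^2\mid U]$. Then $p=O(1/n)$, and its mean over $\theta$ is at most $TP/M$. Divide the circle into $M$ equal cells. Let $\mathcal D$ be the union of the cells on which $\sup p>1/(nR)$.

The large sieve [18] gives $\sum_i|a(\theta_i)^Hx|^2\le2|x|^2$ for angles separated by $2/M$. Hence $\mathcal D$ has $O(nR)$ cells. Its $R/M$-neighborhood $\mathcal D^+$ has length $O(nR^2/M)$. Define

$$\Pi=\frac M2\int_{\theta\notin\mathcal D}a(\theta)a(\theta)^Hd\theta\preceq I,\qquad \Theta=\mathbb E[E^H\Pi E\mid\mathcal A],\qquad \operatorname{tr}\Theta\le TP.$$

Call a path *strong* if $|\alpha|^2>u_0$, and *weak* otherwise. A path is strong with probability $R^{-4}$. Let $n_{\rm s}$ count a user's strong paths in $\mathcal D^+$. We claim that

$$\bar{\mathbb E}\,n_{\rm s}=O(B/R^2).\tag{13}$$

For a fixed set $\mathcal K$ of users and a fixed $\mathcal D$, the total count is binomial with mean $O(|\mathcal K|B/R^2)$. The logarithm of its exponential moment is at most twice this mean. The actual pair, consisting of the exceptional set and $\mathcal D$, has entropy $O(nR\log M)$. This bounds its mutual information with the channels of the block. The entropy inequality therefore bounds the expected total by $O(\mathcal NB/R^2+nR\log M)$, which gives (13).

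### 3) The strong paths

We construct $v=v(U,\omega)$ such that the sum $h_{\rm s}$ of the strong paths differs from $\Pi^{1/2}v$ by a negligible vector, and

$$\mathcal N\,\bar{\mathbb E}\big[1_{\rm reg}|v|^2\big]\le(\kappa_\epsilon+o(1))\,n^2.\tag{14}$$

Here $\kappa_\epsilon$ is (2) with $1-\beta$ replaced by $1-\beta+\epsilon$.

Let $r_l$ be the density of $\omega_l$ given $\omega_1,\dots,\omega_{l-1}$ under $\mu$. By the chain rule, $b_1=\sum_l\int\chi(r_l)\,d\nu$ has mean $D(\mu\|\nu^L)$. Only paths in $\mathcal S=\{u_0<|\alpha|^2\le C_0\log M\}$ matter. *Mark* such a path if

$$r_l(\omega_l)>c(\omega_l),\qquad c(\alpha,\theta)=\frac{M}{LR}\,e^{|\alpha|^2}.$$

*Unmarked paths.* Their sum is a martingale plus the compensator

$$\sum_l\int_{\mathcal S}f\,\tilde r_l\,d\nu=\sum_l\int_{\mathcal S}f\,(\tilde r_l-1)\,d\nu .$$

By Cauchy–Schwarz and (12), the squared norm of the compensator is at most

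$$2b_1\sup_{|z|=1}L\int_{\mathcal S}|z^Hf|^2c\,d\nu=O\Big(b_1\frac{M\log^2M}{LR}\Big).$$

This has mean $o(n)$, so the compensator is negligible.

The martingale $z_{\rm m}$ satisfies

$$\bar{\mathbb E}|E^Hz_{\rm m}|^2\le C_0\frac ML\log M\;\bar{\mathbb E}\sum_{l\text{ strong}}p(\theta_l).$$

By (13), angles in $\mathcal D$ contribute $O(B/(nR^2))$ to the last expectation. For the other angles, apply the entropy inequality to $\sum_lG(\omega_l)$, where $G=nR\,p(\theta)1\{\text{strong},\,\theta\notin\mathcal D\}\le1$. Since $L\int G\,d\nu=O(B)$, they contribute $O(B/(nR))$. The total is $O(\log M/R)$, so $z_{\rm m}$ is negligible.

*Clusters.* Link two paths if their angles are within $R/M$, and call the connected components clusters. For regular $\omega$, each cluster has at most $C_0$ paths. For a set $I$ of paths put

$$\operatorname{cost}(I)=|I|\log(M/L)+\sum_{l\in I}|\alpha_l|^2.$$

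Call $I$ *rich* if $|I|\le C_0$, its angles have diameter at most $C_0R/M$, and $\operatorname{cost}(I)>(1-\beta+\epsilon)\log M$. By the tail of the gamma distribution, the expected number of rich sets of size $m$ is at most

$$L\,(L/M)^{m-1}\cdot(M/L)^m\,M^{-(1-\beta+\epsilon)+o(1)}=M^{\beta-\epsilon+o(1)}.$$

Disjoint sets are independent. So the probability of $j$ disjoint rich sets is at most $(M^{\beta-\epsilon+o(1)})^j/j!$. We may therefore add to the definition of regularity that there are at most $M^{\beta-\epsilon/2}$ rich clusters.

*Marked paths.* Discard those in $\mathcal D^+$ or in a rich cluster. By (13) and Lemma 1(b), their sum is negligible. Let $I_v$ be the set of remaining marked paths, and $v=\sum_{l\in I_v}f(\omega_l)$.

If $I$ is the part of $I_v$ in one cluster and $|I|=m\ge1$, then

$$\Big|\sum_{l\in I}\alpha_la(\theta_l)\Big|^2\le m\sum_{l\in I}|\alpha_l|^2=m\Big(1-\frac{m\log(M/L)}{\operatorname{cost}(I)}\Big)\operatorname{cost}(I)\le(\kappa_\epsilon+o(1))\operatorname{cost}(I).$$

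By Lemma 1(a), cross terms between clusters add at most $(C/R)\operatorname{cost}(I_v)$. Thus $|v|^2\le(\kappa_\epsilon+o(1))\frac ML\operatorname{cost}(I_v)$.

A marked path has $\log r_l-1\ge(1-o(1))\operatorname{cost}(\{l\})$. As in (5), the sum of $\log r_l-1$ over the marked paths has mean at most $D(\mu\|\nu^L)$. With (10), this proves (14).

Finally, all angles of $I_v$ are at least $R/M$ from $\mathcal D$. Cauchy–Schwarz and Lemma 1(a) give

$$|v-\Pi^{1/2}v|^2\le\frac M2\int_{\mathcal D}|a(\theta)^Hv|^2d\theta\le\frac CR\frac ML\sum_{l\in I_v}|\alpha_l|^2\,M\!\int|a(\theta)^Ha(\theta_l)|\,d\theta .$$

The last factor $M\int|a(\theta)^Ha(\theta_l)|\,d\theta$ is $O(\log M)$. So the mean is $o(n)$, and $v-\Pi^{1/2}v$ is negligible.

### 4) The weak paths

Condition on the indices and values of all strong paths. Under the prior, the remaining $L_0$ paths are independent with law $\nu_0=\nu(\,\cdot\mid|\alpha|^2\le u_0)$. Let $\rho_l$ be their successive conditional densities under $\mu$, relative to $\nu_0$. The chain rule shows that $b_2=\sum_l\int\chi(\rho_l)\,d\nu_0$ has $\bar{\mathbb E}b_2=O(B)$. The entropy inequality gives $\bar{\mathbb E}(L-L_0)\le2LR^{-4}+O(B)=o(L)$.

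On average, $O(B/\log\Delta)$ weak paths have $\rho_l(\omega_l)>\Delta$. Their sum is negligible by Lemma 1(b), because $u_0/\log\Delta\to0$. Put

$$\tilde\rho_l=\rho_l1\{\rho_l\le\Delta\},\qquad m_l=\int f\tilde\rho_l\,d\nu_0,\qquad \xi_l=f(\omega_l)1\{\rho_l(\omega_l)\le\Delta\}-m_l.$$

By (12), $|\sum_lm_l|^2\le L\sum_l|m_l|^2\le2\Delta b_2$, which has mean $o(n)$. The $\xi_l$ are martingale differences. With $g=\sum_l\xi_l$, we have

$$h=\Pi^{1/2}v+g+\text{a negligible vector}.\tag{15}$$

Define the real bilinear form

$$\Gamma(e,e')=\sum_l\int\langle f,e\rangle\langle f,e'\rangle\tilde\rho_l\,d\nu_0,\qquad\Gamma(e)=\Gamma(e,e).$$

Each summand has operator norm at most $\Delta/L$. Fix $s\in\mathbb C^T$ and let $e=Es$. The predictable variation of $\langle g,e\rangle$ is $\Gamma(e)-\sum_l\langle m_l,e\rangle^2$, and the subtracted term tends to $0$ in mean by (11). Put $V(s)=\mathbb E[\Gamma(Es)\mid\mathcal A,\omega]$. We need three estimates.

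*(a) $\bar{\mathbb E}\,\Gamma(e)=O(1)$.* The left side is at most $|s|^2\,\bar{\mathbb E}\sum_l\frac MLp(\theta_l)|\alpha_l|^2$, and $\frac MLp\le c_1/B$ with $c_1=O(1)$. For $G=\frac B{2c_1}\frac MLp(\theta)|\alpha|^2$ we have $\int e^Gd\nu\le1+O(B/L)$. The entropy inequality gives $\bar{\mathbb E}\sum_lG(\omega_l)=O(B)$, as required.

*(b) $V(s)\ge\frac12s^H\Theta s-\eta|s|^2$ for all $s$, where $\eta=\eta(\mathcal A,\omega)\ge0$ and $\bar{\mathbb E}\eta\to0$.* Restrict the integrals in $\Gamma$ to $\theta\notin\mathcal D$. If $\tilde\rho_l$ is replaced by $1$, they sum to

$$\frac{L_0}{L}\Big(\int|\alpha|^2d\nu_0\Big)\frac{e^H\Pi e}2 .$$

The prefactor tends to $1$ in mean. The loss from restoring $\tilde\rho_l$ is at most $|s|^2\sum_l\int_{\theta\notin\mathcal D}|E^Hf|^2(1-\tilde\rho_l)^+d\nu_0$. By Cauchy–Schwarz and (12), the mean of this sum over $E$ is at most

$$u_0\frac ML\Big(\frac{LTP}{MnR}\Big)^{1/2}(2b_2)^{1/2}=u_0\Big(\frac{2TPb_2}{BR}\Big)^{1/2}.$$

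This tends to $0$ in mean.

*(c) $\bar{\mathbb E}\sum_l|\langle\xi_l,e\rangle|^3\to0$.* By (11), $|a(\theta)^He|\le n^{-1/2}\log M$ except with superpolynomially small probability. The sum is therefore

$$O\Big(\Delta u_0^{3/2}\sqrt{M/(Ln)}\,\log M\Big)+o(1)=M^{o(1)}B^{-1/2}+o(1).$$

### 5) The residual input has no large direction

For each regular exceptional pair, introduce $y'=X_t^H\Pi^{1/2}v+z'$ with fresh unit noise. Let $\mathcal B_k$ consist of $W_k$, $\omega_k^{\rm e}$ and all these outputs $y,y'$ of user $k$.

We use two identities for a complex Gaussian observation of $X$ at SNR $\zeta$. Both hold with any side information independent of its noise.

- The derivative in $\zeta$ of the mutual information is the minimum mean-square error [19].
- The derivative of $\mathbb E\operatorname{tr}\operatorname{Cov}(X_t\mid\cdot)$ is $-2\,\mathbb E|\operatorname{Cov}(X_t,X\mid\cdot)|^2$, with covariances taken over the reals [16].

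Averaging the second identity over $\zeta$, conditionally on $U$ and the labels, gives

$$\bar{\mathbb E}\,|\operatorname{Cov}(X_t\mid\mathcal A,\mathcal B_k)|^2=O(1/n).$$

Apply the first identity with and without $\mathcal B_k$, and subtract. This gives

$$\delta n\sum_t\mathbb E\big|\mathbb E[E_t\mid\mathcal A,\mathcal B_k]\big|^2\le I(\mathcal B_k;X\mid U,\mathcal A_0,J).$$

The right side is at most $H(W_k)$ plus $O(\log M)$ for each expected exceptional block. Its sum over $k$ is $O(Nn\log M)$. Hence $\bar{\mathbb E}|\mathbb E[E\mid\mathcal A,\mathcal B_k]|^2=O(n^{-1}\log M)$.

Let $\mathcal G$ be $(\mathcal A,\mathcal B_k)$ with the channel and outputs of block $t$ removed, but with its label kept. Given $\mathcal G$, the channel $\omega$ has law $\mu$ and is independent of $X$. The last two bounds and Jensen's inequality show that the real second-moment matrix $\Omega=\mathbb E[e\otimes e\mid\mathcal G]$ satisfies

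$$\bar{\mathbb E}|\Omega|=O(n^{-1/2}).\tag{16}$$

It follows that

$$\bar{\mathbb E}\big(\Gamma(Es)-V(s)\big)^2\to0.\tag{17}$$

To see this, write $\Gamma(Es)=\Gamma(X_ts)-2\Gamma(e,\hat Xs)-\Gamma(\hat Xs)$. The last term is a function of $(\mathcal A,\omega)$. The middle term has mean square $O(\Delta^2n^{-1/2})$ by (16). The first term is the integral of a function of $\omega$-dependent form, bounded by $2\Delta$, against $L\langle f,X_ts\rangle^2d\nu$. The samples $J$ estimate it with mean-square error $O(\Delta^2n^{-1/2})$, first for $s$ in the chosen finite set and then for every $s$ by linearity. Thus $\Gamma(Es)$ is close in mean square to a function of $(\mathcal A,\omega)$, which proves (17).

### 6) The interference is Gaussian

We claim that for each $s$,

$$\mathbb E\big[e^{i\langle h,Es\rangle}\mid\mathcal G,\omega\big]-e^{-V(s)/2}\,\mathbb E\big[e^{i\langle\Pi^{1/2}v,Es\rangle}\mid\mathcal G,\omega\big]\to0\quad\text{in mean.}\tag{18}$$

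Condition on $\mathcal G$ and the strong paths, and let $e'$ be an independent copy of $e$. Fix $\Lambda>0$. Set $d_l=\langle\xi_l,e\rangle$ as long as the predictable variation up to and including step $l$ is at most $\Lambda$, and $d_l=0$ afterwards. Let $\sigma_l^2$ be the conditional variance of $d_l$, and put

$$\mathcal M_e=\exp\Big(i\sum_ld_l+\tfrac12\sum_l\sigma_l^2\Big),\qquad|\mathcal M_e|\le e^{\Lambda/2}.$$

Write $\mathbb E_\omega$ for the mean over the weak paths. Taylor expansion, one step at a time, gives

$$\mathbb E_\omega\mathcal M_e=1+O_\Lambda\Big(\sum_l\mathbb E_\omega|d_l|^3\Big),$$

$$\mathbb E_\omega\mathcal M_e\overline{\mathcal M_{e'}}=1+O_\Lambda\Big(\sum_l\mathbb E_\omega\big[|d_l|^3+|d'_l|^3+|\langle e,\Xi_le'\rangle|\big]\Big).$$

Here $\Xi_l$ is the real conditional covariance of $\xi_l$. Its operator norm is at most $\Delta/L$, so the mean of $|\langle e,\Xi_le'\rangle|$ over $e,e'$ is at most $\Delta|\Omega|/L$. By (c) and (16), all error terms tend to $0$ in mean. The vector $h_{\rm s}$ is fixed by our conditioning, so expanding the square with the two copies gives

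$$\bar{\mathbb E}\,\Big|\mathbb E\big[e^{i\langle h_{\rm s},e\rangle}(\mathcal M_e-1)\mid\mathcal G,\omega\big]\Big|^2\to0.$$

Multiply the inner expression by $e^{-V(s)/2}$. By (17), $|\mathcal M_e|e^{-V(s)/2}\le1+o(1)$ in probability. Also by (17), $\mathcal M_ee^{-V(s)/2}-e^{i\langle g,e\rangle}\to0$ in probability on the event $\Gamma(e)\le\Lambda$. By (a), the complement of this event has probability $O(1/\Lambda)$. Let $M\to\infty$ and then $\Lambda\to\infty$. Step 3 and (15) now give (18).

Next we pass from (18) to entropies. On the laws in $\mathbb R^{2T}$ with second moment at most $\Lambda$, the entropy after adding unit Gaussian noise is weakly continuous. Indeed, the smoothed densities are bounded and converge pointwise, and the moment bound controls the tails. This set of laws is compact, so the continuity is uniform in any metric for weak convergence, such as a Gaussian average of the difference of characteristic functions. In our case the second moments are $O(1)$ on average, by (11), (14), (15) and (a). Conditional laws with second moment above $\Lambda$ thus contribute $O(\Lambda^{-1}\log\Lambda)$ to the entropy.

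Let $y''$ be $E^H\Pi^{1/2}v$ plus unit noise plus conditionally independent Gaussian noise with covariance form $V(s)+\eta|s|^2$. Let $\mathcal H$ be any conditioning between $\mathcal A$ and $\mathcal G$, possibly enlarged by independent randomness. Then (18) also holds given $(\mathcal H,\omega)$. So, on regular pairs, $y-\hat X^Hh$ and $y''$ have conditional entropies given $(\mathcal H,\omega)$ that differ by $o(1)$ on average.

By (b), $y''$ is a degraded version of

$$\tilde y=E^H\Pi^{1/2}v+\tilde z,\qquad\tilde z\sim\mathcal{CN}(0,I+\Theta).$$

Apply the entropy comparison with and without $W_k$ in the conditioning. On average over exceptional pairs, with irregular outputs erased, we obtain

$$I(W_k;y\mid\mathcal H,\omega)\le I(W_k;\tilde y\mid\mathcal H,\omega)+o(1).\tag{19}$$

### 7) Completion

Replace the exceptional outputs $y_{k,t}$ in (6) by $\tilde y_{k,t}$, one block at a time. At block $t$, use (19) with $\mathcal H$ consisting of $\mathcal A$, the labels, the other exceptional channels, the earlier $\tilde y$ and the later $y$. This choice is allowed because $\tilde y$ can be generated from $y'$, $\mathcal A$, the channel and independent noise. The total error is $N\cdot o(n)$.

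Now let all receivers cooperate. By independence of the messages and (9),

$$NT\sum_kR_k\le\sum_tI\big(X_t;(\tilde y_{k,t})_k\mid\mathcal A,\text{all channels}\big)+CN\delta n+N\cdot o(n).$$

This holds for any correlation of the noises $\tilde z$ across users.

The matrix $\Theta$ is common to all users in a block. Multiplying their outputs by $(I+\Theta)^{-1/2}$ gives $T$ uses of a Gaussian broadcast channel with channel vectors $v_k$, unit noise, and input $\Pi^{1/2}E(I+\Theta)^{-1/2}$. By concavity, the conditional mean energy of this input is

$$\operatorname{tr}\,\Theta(I+\Theta)^{-1}\le T\bar P,\qquad\bar P=\frac P{1+P}.$$

By [20], [21], the infimum over noise correlations of the cooperative capacity at power $\bar P$ equals

$$\max_{p_k\ge0,\ \sum p_k\le\bar P}\log\det\Big(I+\sum_kp_kv_kv_k^H\Big).$$

Hadamard's inequality, the definition of $c_*$ and Cauchy–Schwarz bound this by

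$$\max_{p}\sum_k\log(1+p_k|v_k|^2)\le c_*\Big(\bar P\sum_k|v_k|^2\Big)^{1/2},$$

where the sums run over the regular exceptional users. Jensen's inequality and (14) give

$$\sum_kR_k\le\big(c_*\sqrt{\kappa_\epsilon\bar P}+C\delta+o(1)\big)\,n .$$

Letting $\delta,\epsilon\to0$ proves (1). $\square$
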